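\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

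\title{\bf A sharp condition for global attraction and\\ radiation damping for a particle\\ coupled to a scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an extended particle which moves in a confining potential in $\R^3$ and interacts with a scalar wave field. Komech, Kopylova and Spohn proved attraction to stationary states for a nonrelativistic particle moving in a plane, assuming the Wiener condition on the charge density and decay of the initial fields. We prove the attraction for all trajectories and all initial states of finite energy, with a scattering asymptotics in the global energy norm. The charge density may be any smooth function of compact support which is not the convolution of such a function with a uniform spherical shell.

This restriction is necessary: for each excluded density and each superquadratic potential, the system has nonstationary periodic solutions. For every nonzero density, all omega-limit trajectories are stationary or periodic. The proofs rest on a rigidity theorem, which states that bounded radiationless motions of a rigid charge are periodic. The attraction theorems also hold for a relativistic particle.
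\end{abstract}

\section{Introduction}

Let a particle with center $q\in\R^3$, momentum $p$ and charge density $\rho(x-q)$ interact with a real scalar field $\vp(x)$, whose conjugate field is $\pi(x)$. The energy of the system is
\begin{equation}\label{H}
\mathcal H=K(p)+V(q)+\frac12\int\big(|\pi(x)|^2+|\nabla\vp(x)|^2\big)\,dx+\int\vp(x)\rho(x-q)\,dx,
\end{equation}
and the equations of motion are
\begin{equation}\label{sys}
\begin{aligned}
\dot\vp(x,t)&=\pi(x,t),&\qquad \dot\pi(x,t)&=\Delta\vp(x,t)-\rho(x-q(t)),\\
\dot q(t)&=\nabla K(p(t)),& \dot p(t)&=-\nabla V(q(t))+\int\vp(x,t)\nabla\rho(x-q(t))\,dx.
\end{aligned}
\end{equation}
Our main concern is the nonrelativistic kinetic energy $K(p)=p^2/2$, for which the particle can outrun the waves. Unless stated otherwise, the relativistic choice $K(p)=\sqrt{1+p^2}$ is allowed as well. Throughout the paper $V$ and $\rho$ are real, and
\begin{gather}
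V\in C^2(\R^3),\qquad V(q)\to\infty\quad\text{as }|q|\to\infty,\label{P}\\
\rho\in C_0^\infty(\R^3),\qquad \rho\not\equiv0,\qquad\rho(x)=0\quad\text{for }|x|\ge R_\rho.\label{C}
\end{gather}
No symmetry of $\rho$ is required. Put
\[
s_q(x)=-\int\frac{\rho(y-q)}{4\pi|x-y|}\,dy,\qquad Z=\{q\in\R^3:\nabla V(q)=0\}.
\]
The stationary states of \eqref{sys} form the set $\cS=\{S_q=(s_q,0,q,0):q\in Z\}$.

One expects that an accelerated particle loses energy by radiation, so that
\begin{equation}\label{relax}
\dot q(t)\to0,\qquad \ddot q(t)\to0,\qquad t\to\pm\infty,
\end{equation}
and that the solution approaches $\cS$ in local energy seminorms. For $K(p)=p^2/2$ this was proved by Komech, Kopylova and Spohn \cite[Theorem 2.3]{KKS} under four additional hypotheses. The trajectory lies in a plane, the initial fields are classically differentiable and decay at a prescribed rate, $\rho$ is radial, and the Wiener condition holds:
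\begin{equation}\label{W}
\hat\rho(\xi):=\int e^{-i\xi\cdot x}\rho(x)\,dx\ne0\qquad\text{for all }\xi\in\R^3.
\end{equation}
They posed the case of nonplanar trajectories as an open problem.

We remove the first three hypotheses and find the optimal form of the fourth. Let
\begin{equation}\label{Lam}
\Lambda=\{0\}\cup\{k\in\R:\ \hat\rho(k\om)=0\text{ for all }\om\in\Sp\},
\end{equation}
where $\Sp$ is the unit sphere. Our condition reads
\begin{equation}\label{N}
\Omega\Z\not\subset\Lambda\qquad\text{for every }\Omega>0.
\end{equation}
It has a geometric meaning. Let $\sigma_\ell$ be the uniform probability measure on the sphere $|x|=\ell$. Then \eqref{N} fails exactly when $\rho=\sigma_\ell*\rho_1$ for some $\ell>0$ and $\rho_1\in C_0^\infty(\R^3)$; see Lemma \ref{shell}.

The new results of this paper are as follows.
\medskip

\noindent I. Under condition \eqref{N}, every solution of finite energy satisfies \eqref{relax} and is attracted to $\cS$. Its field is the sum of $(s_{q(t)},0)$, a free wave, and a remainder which vanishes in the global energy norm.
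\medskip

\noindent II. If \eqref{N} fails, then the nonrelativistic system has nonstationary periodic solutions for every superquadratic $V$. Thus, for each such potential, global attraction to $\cS$ is \emph{equivalent} to \eqref{N}.
\medskip

\noindent III. Under \eqref{P} and \eqref{C} alone, every omega-limit trajectory is stationary or periodic.
\medskip

We next describe earlier work. Attraction to $\cS$ under the Wiener condition was first proved by Komech, Spohn and Kunze \cite{KSK} for the relativistic particle, and by Komech and Spohn \cite{KS} for the Maxwell--Lorentz system; see the survey \cite{KK20}. These papers and \cite{KKS} bound the radiated energy and then apply Wiener's Tauberian theorem. For unconfined particles, \eqref{W} has been replaced by smallness of $\rho$, and asymptotics in the global energy norm are known in that setting \cite{IKS}. In this norm the free wave cannot be omitted \cite{Im}.

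When \eqref{W} fails, the linearization at a stationary state may have periodic solutions. Their instability under the nonlinear terms was studied by Kunze \cite{Ku}. Spohn \cite[\S1.5]{Sp} asked, for the Abraham model, whether periodic solutions become possible without \eqref{W}. Results I and II answer the scalar version of this question. The observation that a charged shell can move periodically without radiating is due to Schott \cite{Sch}; see also \cite{BW,Go}. Our rigidity theorem is a converse to it for the scalar field.

Our method starts, as in \cite{KSK,KKS}, from the finiteness of the radiated energy. We derive it in the translation representation of Lax and Phillips \cite{LP}, which needs no decay of the data. It follows that along each omega-limit trajectory the particle performs a radiationless motion $z(t)$. We then study the time spectrum of this motion. Spectral analysis of omega-limit trajectories was used for other models by A.~I.~Komech and A.~A.~Komech \cite{KK07}.

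The Tauberian theorem is replaced by two arguments. First, the Li\'enard--Wiechert potential of a \emph{point} charge moving along $z$ is, at any exterior point, a positive measure in time with spectrum in $\Lambda$. A Harnack inequality for such measures forces the whole orbit to lie on an arc of finite length. From this we deduce that every function of $z(t)$ has spectrum in $\Lambda$. Second, we apply Meyer's form of Cohen's idempotent theorem to the level sets of a component of $z$, following its use for tilings by Kolountzakis and Lagarias \cite{KL}. Together with Jensen's formula this gives periodicity, and the Skolem--Mahler--Lech theorem then produces a subgroup $\Omega\Z\subset\Lambda$. Neither argument compares the speed of the particle with that of the waves.

The results are stated in \S\ref{s2}, and the radiated energy is estimated in \S\ref{s3}. In \S\ref{s4} we collect facts on measures with discrete spectrum. The rigidity theorem is proved in \S\S\ref{s5}--\ref{s6}, and the attraction in \S\ref{s7}. In \S\ref{s8} we construct the periodic solutions.

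\section{Existence of dynamics and main results}\label{s2}

Let $\dot H^1$ be the completion of the real space $C_0^\infty(\R^3)$ in the norm $\|\nabla\vp\|_{L^2}$. It is embedded in $L^6(\R^3)$.

\begin{definition}
i) $\cF=\dot H^1\oplus L^2$ is the Hilbert space of fields $F=(\vp,\pi)$, with $\|F\|_\cF^2=\|\nabla\vp\|_{L^2}^2+\|\pi\|_{L^2}^2$. The unitary group of the free wave equation in $\cF$ is denoted by $W(t)$.

\noindent ii) $\cE=\cF\oplus\R^3\oplus\R^3$ is the space of finite energy states $Y=(\vp,\pi,q,p)$.

\noindent iii) $\cE_F$ is the same space with the topology of the seminorms
\[
\|Y\|_R=\|\vp\|_{H^1(|x|<R)}+\|\pi\|_{L^2(|x|<R)}+|q|+|p|,\qquad R>0.
\]
\end{definition}

\begin{lemma}[cf. {\cite[Lemma 2.1]{KSK}}]\label{exist}
Let \eqref{P} and \eqref{C} hold. For each $Y_0\in\cE$ the system \eqref{sys} has a unique solution $Y=(F,q,p)\in C(\R,\cE)$ with $Y(0)=Y_0$. The functions $\|Y(t)\|_\cE$, $\dot q(t)$ and $\dot p(t)$ are bounded on $\R$.
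\end{lemma}

\begin{proof}
The usual proof does not use symmetry of $\rho$. The system is a perturbation of the free wave equation by a map which is Lipschitz on bounded subsets of $\cE$, so it has a unique local solution. The energy can be written as
\[
\mathcal H=K(p)+V(q)+\tfrac12\|F-(s_q,0)\|_\cF^2-\tfrac12\|\nabla s_0\|_{L^2}^2,
\]
and it is conserved by identity \eqref{work} below. With \eqref{P} this gives the bounds and global existence.
\end{proof}

The following theorem is the main result of the paper.

\begin{theorem}\label{t1}
Let \eqref{P}, \eqref{C} and \eqref{N} hold, and let $Y\in C(\R,\cE)$ be any solution of \eqref{sys}. Then, as $t\to\pm\infty$:

\noindent i) The relaxation \eqref{relax} holds, $\dist(q(t),Z)\to0$, and $Y(t)\to\cS$ in $\cE_F$.

\noindent ii) There exist $\Phi_\pm\in\cF$ such that
\begin{equation}\label{scat}
\big\|(\vp(t),\pi(t))-(s_{q(t)},0)-W(t)\Phi_\pm\big\|_\cF\to0.
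\end{equation}

\noindent iii) If $Z$ is totally disconnected, for instance discrete, then $Y(t)\to S_{q_\pm}$ in $\cE_F$ for some $q_\pm\in Z$, and \eqref{scat} holds with $s_{q_\pm}$ in place of $s_{q(t)}$.
\end{theorem}

The second theorem shows that \eqref{N} cannot be weakened. We call $V$ \emph{superquadratic} if, for some $\beta>2$,
\begin{equation}\label{AR}
q\cdot\nabla V(q)\ge\beta V(q)>0\qquad\text{for all large }|q|.
\end{equation}
An example is $V(q)=|q|^2+|q|^4$.

\begin{theorem}\label{t2}
Let $\rho$ satisfy \eqref{C} and violate \eqref{N}.

\noindent i) Let $K(p)=p^2/2$. For every $V$ satisfying \eqref{P} and \eqref{AR}, the system \eqref{sys} has periodic solutions in $C(\R,\cE)$ with nonconstant $q(t)$ and arbitrarily small periods.

\noindent ii) For either choice of $K$ there is a smooth $V$ satisfying \eqref{P} for which \eqref{sys} has a periodic solution in $C(\R,\cE)$ with nonconstant $q(t)$.
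\end{theorem}

Such solutions do not satisfy \eqref{relax} and do not approach $\cS$. The third theorem says that they are the only obstruction.

\begin{theorem}\label{t3}
Let \eqref{P} and \eqref{C} hold, and let $Y\in C(\R,\cE)$ solve \eqref{sys}. There exist $\Phi_\pm\in\cF$ such that every sequence $t_j\to\pm\infty$ has a subsequence along which
\[
Y(t_j)-(W(t_j)\Phi_\pm,0,0)
\]
converges in the norm of $\cE$ to the initial state of a stationary or periodic solution.
\end{theorem}

To state the underlying rigidity theorem, define for $\om\in\Sp$ and $s\in\R$
\[
a_\om(s)=\int_{\om\cdot x=s}\rho(x)\,d^2x,\qquad b_\om(s)=a_\om'(s).
\]
These functions are smooth in $(s,\om)$ and vanish for $|s|\ge R_\rho$. Their Fourier transforms are $\hat a_\om(k)=\hat\rho(k\om)$ and $\hat b_\om(k)=ik\hat\rho(k\om)$.

\begin{definition}
The \emph{radiation amplitude} of a bounded continuous curve $z:\R\to\R^3$ is
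\begin{equation}\label{A}
A_z(\sigma,\om)=\int_\R b_\om\big(\tau-\sigma-\om\cdot z(\tau)\big)\,d\tau,\qquad\sigma\in\R,\quad\om\in\Sp.
\end{equation}
The curve is \emph{radiationless} if $A_z\equiv0$.
\end{definition}

\begin{theorem}\label{t4}
Let \eqref{C} hold. Let $z\in C^1(\R,\R^3)$ be a bounded radiationless curve whose velocity is bounded and uniformly continuous. Then either $z$ is constant, or $z$ is periodic and $\Omega\Z\subset\Lambda$ for some $\Omega>0$.
\end{theorem}

\begin{remarks}
i) Condition \eqref{N} allows $\hat\rho$ to vanish at the origin and on infinitely many spheres. Let $\rho_0$ satisfy \eqref{C} and \eqref{W}. The neutral density $\Delta\rho_0$ and the smoothed uniform ball $\mathbf 1_{|x|<1}*\rho_0$ violate \eqref{W} but satisfy \eqref{N}. For the ball, a nonzero $k$ lies in $\Lambda$ exactly when $\sin k=k\cos k$. In that case $\sin2k-2k\cos2k=2k^3\cos^2k\ne0$, so $2k\notin\Lambda$.

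\noindent ii) We do not estimate the rate of convergence. Under \eqref{W}, rates for weighted data near a nondegenerate minimum are given in \cite[Theorem 2.4]{KKS}. In Theorem \ref{t3} we do not claim that the limit orbit is independent of the subsequence.
\end{remarks}

\section{Radiation of energy to infinity}\label{s3}

We recall the translation representation \cite{LP}. Let $\cL$ be the real space $L^2(\R\times\Sp,\,ds\,d\om/8\pi^2)$, with scalar product $\langle\cdot,\cdot\rangle$. For $F=(\vp,\pi)\in\cF$ define $u=\cT F$ through its Fourier transform in $s$:
\[
\hat u(k,\om)=k^2\hat\vp(k\om)+ik\hat\pi(k\om).
\]
The two terms are the even and odd parts of $\hat u$ under $(k,\om)\mapsto(-k,-\om)$. Hence, by Plancherel's theorem, $\cT$ is a unitary map of $\cF$ onto $\cL$. It turns $W(t)$ into the shift $u\mapsto u(\cdot-t)$, and
\[
\cT(s_q,0)=-a_\om(s-\om\cdot q),\qquad\cT(0,\rho(\cdot-q))=b_\om(s-\om\cdot q).
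\]
Thus the first two equations of \eqref{sys} become $(\pa_t+\pa_s)u=-b_\om(s-\om\cdot q(t))$ for $u(t)=\cT F(t)$. Equivalently,
\begin{equation}\label{duh}
u(s,\om,t)=u_0(s-t,\om)-\int_0^tb_\om\big(s-t+\tau-\om\cdot q(\tau)\big)\,d\tau.
\end{equation}
Since $\Delta s_q=\rho(\cdot-q)$ and $\cT(\pa_js_q,0)=-\om_jb_\om(s-\om\cdot q)$, the force exerted by the field is
\begin{equation}\label{force}
f(F,q):=\int\vp(x)\nabla\rho(x-q)\,dx=\big\langle\cT F,\ \om\,b_\om(s-\om\cdot q)\big\rangle.
\end{equation}
In particular $f((s_q,0),q)=0$, because $\int a_\om b_\om\,ds=0$.

Suppose that \eqref{duh} holds on a time interval with some $C^1$ curve $q$. Then the $\cL$-valued function $t\mapsto u(s+t,\om,t)+a_\om(s+t-\om\cdot q(t))$ has the derivative $-\om\cdot\dot q(t)\,b_\om(s+t-\om\cdot q(t))$. Therefore
\begin{equation}\label{work}
\frac d{dt}\,\frac12\|F(t)-(s_{q(t)},0)\|_\cF^2=-\dot q(t)\cdot f(F(t),q(t)).
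\end{equation}

Now let $z$ be a bounded continuous curve, and let $R\ge R_\rho+\sup|z|$. The retarded field of $z$ is
\begin{equation}\label{uz}
u_z(s,\om,t)=-\int_{-\infty}^tb_\om\big(s-t+\tau-\om\cdot z(\tau)\big)\,d\tau.
\end{equation}
The integrand vanishes unless $|s-t+\tau|<R$. Consequently $u_z=0$ for $s\le-R$, and $u_z=-A_z(t-s,\om)$ for $s\ge R$. If $z$ is radiationless, then $u_z(t)$ is supported in $|s|\le R$, and we can define
\begin{equation}\label{Fz}
F_z(t)=\cT^{-1}u_z(t),\qquad f_z(t)=f(F_z(t),z(t)).
\end{equation}
The field $F_z\in C(\R,\cF)$ solves the first two equations of \eqref{sys} with $q=z$. It has every period that $z$ has, and it equals $(s_z,0)$ if $z$ is constant.

\begin{pro}\label{rad}
Let \eqref{P} and \eqref{C} hold, let $Y=(F,q,p)\in C(\R,\cE)$ solve \eqref{sys}, and put $R=R_\rho+\sup|q|$. Then
\begin{equation}\label{fin}
\int_R^\infty d\sigma\int_{\Sp}|A_q(\sigma,\om)|^2\,d\om<\infty,
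\end{equation}
and there exists $\Phi_+\in\cF$ such that
\begin{equation}\label{near}
\big\|\cT\big(F(t)-W(t)\Phi_+\big)-\mathbf 1_{|s|\le R}\,u_q(t)\big\|_\cL\to0,\qquad t\to+\infty.
\end{equation}
\end{pro}

\begin{proof}
Set
\[
u_+(s,\om)=u_0(s,\om)-\int_0^\infty b_\om\big(s+\tau-\om\cdot q(\tau)\big)\,d\tau.
\]
For $t\ge2R$, formula \eqref{duh} gives
\begin{equation}\label{split}
u(s,\om,t)=\begin{cases}u_+(s-t,\om),&s>R,\\ u_0(s-t,\om)+u_q(s,\om,t),&s\le R.\end{cases}
\end{equation}
By the first line, $\|\mathbf 1_{s>R-t}\,u_+\|_\cL\le\|F(t)\|_\cF$. The right-hand side is bounded, so $u_+\in\cL$. Now \eqref{fin} follows, since $A_q(\sigma,\om)=(u_0-u_+)(-\sigma,\om)$ for $\sigma\ge R$. Take $\Phi_+=\cT^{-1}u_+$. By \eqref{split}, the norm in \eqref{near} equals $\|\mathbf 1_{s\le R-t}(u_0-u_+)\|_\cL$, which tends to zero.
\end{proof}

\section{Measures with discrete spectrum}\label{s4}

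For a locally finite set $\Gamma\subset\R$ write
\[
N_\Gamma(\varrho)=\int_1^\varrho\#(\Gamma\cap[-t,t])\,\frac{dt}t,\qquad\varrho\ge1.
\]
Suppose that an entire function $g\not\equiv0$ vanishes on $\Gamma$ and satisfies $|g(\zeta)|\le Ce^{d|\operatorname{Im}\zeta|}$. Then Jensen's formula gives
\begin{equation}\label{jensen}
N_\Gamma(\varrho)\le\frac{2d}\pi\,\varrho+O(1).
\end{equation}
The set $\Lambda$ is symmetric, and every $\hat b_\om$ vanishes on it. Since $b_\om\not\equiv0$ for some $\om$, the set $\Lambda$ is locally finite and
\begin{equation}\label{count}
\#(\Lambda\cap[-\varrho,\varrho])\le N_\Lambda(e\varrho)\le C\varrho,\qquad\varrho\ge1.
\end{equation}

For a Radon measure $\mu$ on $\R$ put $\|\mu\|=\sup_t|\mu|([t,t+1])$. Let $\cM(\Gamma)$ be the space of measures with $\|\mu\|<\infty$ whose spectrum $\operatorname{supp}\hat\mu$ lies in $\Gamma$. Bounded functions are regarded as measures. Let $\cN$ be the space of Schwartz functions $h$ with $\hat h\in C_0^\infty(\R\setminus\Lambda)$. For $\|\mu\|<\infty$ we have
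\begin{equation}\label{dual}
\mu\in\cM(\Lambda)\quad\Longleftrightarrow\quad\int h\,d\mu=0\ \text{ for all }h\in\cN.
\end{equation}
The functions in $\cN$ are entire and decrease rapidly in each horizontal strip. The space $\cN$ is translation invariant. Differentiation maps $\cN$ onto itself, because $0\in\Lambda$.

Fix a function $\chi$ such that $\hat\chi\in C_0^\infty(-1,1)$ is even, nonnegative and equal to $1$ near the origin. The first lemma is standard; cf.\ \cite[\S4]{Ko}.

\begin{lemma}\label{coef}
Let $\Gamma$ be locally finite and $\mu\in\cM(\Gamma)$. The limits
\[
c_k(\mu)=\lim_{\ve\to0+}\int\ve\chi(\ve\theta)e^{-ik\theta}\,d\mu(\theta),\qquad k\in\R,
\]
exist and vanish for $k\notin\Gamma$. Moreover, $|c_k(\mu)|\le C\|\mu\|$ with $C$ independent of $k$, and $\hat\mu=2\pi\sum_kc_k(\mu)\delta_k$.
\end{lemma}

\begin{proof}
For $\ve\le1$ the convolution of $\mu$ with $\ve\chi(\ve t)e^{ikt}$ is bounded by $C\|\mu\|$. For small $\ve$ its Fourier transform is supported in $\{k\}\cap\Gamma$ and agrees with $\hat\mu$ near $k$. So the convolution is a polynomial times $e^{ikt}$, and the polynomial is constant by boundedness. Evaluation at $t=0$ identifies this constant with $c_k(\mu)$.
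\end{proof}

Next comes the Harnack inequality.

\begin{lemma}\label{harnack}
There exist $L,C>0$ such that $\|\mu\|\le C\mu([-L,L])$ for every nonnegative $\mu\in\cM(\Lambda)$.
\end{lemma}

\begin{proof}
Put $\psi(\tau)=C'\chi(\ve\tau)^2$. Choose $\ve$ so small and $C'$ so large that $\Lambda\cap\operatorname{supp}\hat\psi=\{0\}$ and $\psi\ge1$ on $[0,1]$. The function $t\mapsto\int\psi(\tau-t)\,d\mu(\tau)$ is bounded and has spectrum in $\{0\}$. Hence it is a constant, which is at least $\|\mu\|$. For a positive integer $L$ we obtain
\[
\|\mu\|\le\int\psi\,d\mu\le\mu([-L,L])\,\sup\psi+\|\mu\|\sum_{|n|\ge L}\ \sup_{[n,n+1]}\psi.
\]
It remains to take $L$ so large that the last sum is at most $1/2$.
\end{proof}

We shall also use two classical results. The first combines a theorem of Meyer \cite{Me} with Rosenthal's description \cite{Ro} of the discrete sets in the coset ring of $\R$; see \cite{KL} and \cite[\S\S4.1--4.2]{Ko}.

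\begin{theorem}[Meyer, Rosenthal]\label{meyer}
Let $\mu=\sum_{\tau\in X}m_\tau\delta_\tau$ be a tempered measure, where $X\subset\R$ is locally finite and the $m_\tau$ take finitely many nonzero values. Suppose that $\hat\mu$ is a Radon measure with $|\hat\mu|([-\varrho,\varrho])=O(\varrho)$ as $\varrho\to\infty$. Then each set $\{\tau\in X:m_\tau=m\}$ differs by a finite set from a finite union of progressions $\tau_j+\alpha_j\Z$ with $\alpha_j>0$.
\end{theorem}

\begin{theorem}[Skolem, Mahler, Lech \cite{Le}]\label{sml}
Let $w_1,\dots,w_J\in\C$ and $\zeta_1,\dots,\zeta_J\in\C\setminus\{0\}$. The set of integers $n\ge0$ with $\sum_jw_j\zeta_j^n=0$ is the union of a finite set and finitely many progressions $\{n_i+d_il:l=0,1,\dots\}$ with integers $d_i\ge1$.
\end{theorem}

\section{Li\'enard--Wiechert potentials of radiationless motions}\label{s5}

In this section and the next, $z$ satisfies the hypotheses of Theorem \ref{t4}. Fix $\bar z,\bar v\ge1$ with $|z|\le\bar z$ and $|\dot z|\le\bar v$. The aim of this section is the following statement.

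\begin{pro}\label{alg}
For every bounded Borel function $\phi$ on $\R^3$ we have $\phi\circ z\in\cM(\Lambda)$.
\end{pro}

We begin with the far field of a point charge and then move inward to the orbit.

\begin{lemma}\label{far}
For all $h\in\cN$ and $\om\in\Sp$,
\begin{equation}\label{far0}
\int h(\tau-\om\cdot z(\tau))\,d\tau=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu_\om$ be the image of Lebesgue measure under $\tau\mapsto\tau-\om\cdot z(\tau)$. This map need not be monotone, but $\|\mu_\om\|\le1+2\bar z$. The set $O=\{\om:b_\om\not\equiv0\}$ is open. It is dense in $\Sp$, since the entire function $\hat\rho\not\equiv0$ cannot vanish on an open cone.

The identity $A_z\equiv0$ says that $\int b_\om(\theta-\sigma)\,d\mu_\om(\theta)=0$ for all $\sigma$. Hence for $\om\in O$ the spectrum of $\mu_\om$ lies in the locally finite set $\{k:k\hat\rho(k\om)=0\}$, and Lemma \ref{coef} applies.

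Fix $k\ne0$. For $\ve\le1$ the derivative of $\ve\chi(\ve\theta)e^{-ik\theta}$ is bounded by $C_k\ve(1+\ve^2\theta^2)^{-1}$. Since $z$ is bounded, it follows that
\[
|c_k(\mu_\om)-c_k(\mu_{\om'})|\le C_k'|\om-\om'|,\qquad\om,\om'\in O.
\]
Suppose that $c_k(\mu_\om)\ne0$ at some point of $O$. Then the same is true nearby, so $\hat\rho(k\om)=0$ on an open subset of $\Sp$. By analyticity $k\in\Lambda$. Thus $\mu_\om\in\cM(\Lambda)$ for $\om\in O$. This gives \eqref{far0} on $O$, and by continuity on $\Sp$.
\end{proof}

Let $Q$ be the closure of $z(\R)$, and let $D$ be the unbounded component of $\R^3\setminus Q$. For $h\in\cN$ and $x\notin Q$ put
\[
w_h(x,t)=\int\frac{h(\tau-t+|x-z(\tau)|)}{|x-z(\tau)|}\,d\tau.
\]
Up to a constant factor, this is the retarded potential of a point charge, averaged in time with the weight $h$. It solves the wave equation for $x\notin Q$. It is also real analytic in $x$ there. Indeed, near a point outside $Q$ the functions $|x-y|^{\pm1}$ have bounded holomorphic extensions, uniformly in $y\in Q$, and $h$ decreases rapidly in horizontal strips.

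The next lemma is a variant of Friedlander's uniqueness theorem for radiation fields \cite{Fr}.

\begin{lemma}\label{ext}
For all $h\in\cN$ we have $w_h=0$ in $D\times\R$.
\end{lemma}

\begin{proof}
Write $x=\om/\eta$ with $\eta=1/|x|$, and $t=|x|+\sigma$. Put $\kappa=(1-2\eta\,\om\cdot z(\tau)+\eta^2|z(\tau)|^2)^{1/2}$. Then
\[
U^h(\eta,\om,\sigma):=|x|\,w_h(x,t)=\int h\Big(\tau-\sigma+\frac{\eta|z(\tau)|^2-2\om\cdot z(\tau)}{1+\kappa}\Big)\frac{d\tau}\kappa.
\]
The right-hand side is holomorphic in the disc $|\eta|<1/(4\bar z)$ and smooth in $(\om,\sigma)$. Expand it as $\sum_{n\ge0}U_n^h(\om,\sigma)\eta^n$. In these variables the wave equation reads
\[
2\pa_\sigma\pa_\eta U^h+\pa_\eta(\eta^2\pa_\eta U^h)+\Delta_{\Sp}U^h=0.
\]
Since $\pa_\sigma U^h=-U^{h'}$, we get
\[
2(n+1)\,U_{n+1}^{h'}=\big(n(n+1)+\Delta_{\Sp}\big)U_n^h.
\]
By Lemma \ref{far}, $U_0^h=0$ for all $h\in\cN$. Every element of $\cN$ is the derivative of another one, so induction gives $U_n^h=0$ for all $n$ and all $h\in\cN$. Hence $w_h=0$ for $|x|>4\bar z$, and by analyticity for all $x\in D$.
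\end{proof}

So far $Q$ might be a surface or a solid body. Positivity of the point charge potential rules this out.

\begin{lemma}\label{arc}
The set $\R^3\setminus D$ is the image under $z$ of a compact interval. In particular it has Lebesgue measure zero.
\end{lemma}

\begin{proof}
\emph{Step i).} For $x\in D$ let $\nu_x\ge0$ be the image of the measure $d\tau/|x-z(\tau)|$ under the map $\tau\mapsto\tau+|x-z(\tau)|$. Then $\|\nu_x\|<\infty$, and $\int h\,d\nu_x=w_h(x,0)=0$ for $h\in\cN$. By \eqref{dual} and Lemma \ref{harnack},
\begin{equation}\label{hx}
\|\nu_x\|\le C\nu_x([-L,L]),\qquad x\in D,
\end{equation}
with $C$ and $L$ independent of $x$.
\smallskip

\noindent\emph{Step ii).} Put $d=1+2\bar z$ and $\gamma=z([-L-d,L])$. We claim that $\pa D\subset\gamma$. Let $y\in\pa D\subset Q$, and let $x\in D$ satisfy $\ve:=|x-y|\le1$. Then $|x-z(\tau)|\le d$ for all $\tau$, and therefore
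\[
\nu_x([-L,L])\le\frac{2L+d}{\dist(x,\gamma)}.
\]
On the other hand, $|x-z(\tau_0)|\le2\ve$ for some $\tau_0$. The image of $[\tau_0,\tau_0+1]$ under the map of Step i) lies in an interval of length $d+1$. Hence
\[
(d+2)\|\nu_x\|\ge\int_0^1\frac{d\tau}{2\ve+\bar v\tau}.
\]
The integral tends to infinity as $x\to y$. By \eqref{hx}, $\dist(x,\gamma)\to0$, so $y\in\gamma$.
\smallskip

\noindent\emph{Step iii).} The set $\R^3\setminus\gamma$ is connected. Indeed, for $x\notin\gamma$ the lines through $x$ which meet $\gamma$ cover a $C^1$ image of a plane strip, which is a null set. Thus any two points outside $\gamma$ can be joined to a suitable third point by segments which miss $\gamma$. By Step ii), the nonempty set $D$ is both open and closed in $\R^3\setminus\gamma$. Hence $D=\R^3\setminus\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{alg}]
For a smooth function $g$ on $\R$ we have, in the sense of distributions,
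\[
\frac{g''(|x-y|)}{|x-y|}-\Delta_x\frac{g(|x-y|)}{|x-y|}=4\pi g(0)\,\delta(x-y).
\]
Take $g=h(\tau+\cdot)$ with $h\in\cN$, and $y=z(\tau)$. Apply the identity to $\phi\in C_0^\infty(\R^3)$ and integrate in $\tau$. All integrals converge absolutely, and Fubini's theorem gives
\[
4\pi\int h(\tau)\phi(z(\tau))\,d\tau=\int\big(w_{h''}(x,0)\,\phi(x)-w_h(x,0)\,\Delta\phi(x)\big)\,dx.
\]
The right-hand side vanishes by Lemmas \ref{ext} and \ref{arc}. So the image under $z$ of the finite measure $h(\tau)\,d\tau$ is zero. The left-hand side therefore vanishes for all bounded Borel $\phi$, and \eqref{dual} completes the proof.
\end{proof}

\section{Periodicity of radiationless motions}\label{s6}

In this section we prove Theorem \ref{t4}. Suppose that $z$ is not constant. By Proposition \ref{alg} and Lemma \ref{coef}, $\hat z=2\pi\sum_{k\in\Lambda}c_k\delta_k$ with $c_k\in\C^3$. Since $\Lambda$ is countable, there is a unit vector $\mathbf e\in\R^3$ such that $\mathbf e\cdot c_k\ne0$ whenever $c_k\ne0$. The real function
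\[
r(\tau)=\mathbf e\cdot z(\tau)
\]
has the same spectrum as $z$. It is therefore nonconstant and has the same periods as $z$. Every bounded Borel function of $r$ belongs to $\cM(\Lambda)$.

Let $L$ be as in Lemma \ref{harnack}. Let $\cR$ be the set of $y\in(\inf r,\sup r)$ such that $\dot r(\tau)\ne0$ whenever $|\tau|\le L$ and $r(\tau)=y$. By Sard's theorem, $\cR$ is open and dense in $(\inf r,\sup r)$. For $y\in\cR$ put
\[
X_y=\{\tau\in\R:r(\tau)=y\}\ne\emptyset,\qquad g_y=\mathbf 1_{\{r>y\}}\in\cM(\Lambda).
\]

\begin{lemma}\label{level}
There exists $T_0>0$ with the following property. For each $y\in\cR$, the derivative $\dot r$ does not vanish on $X_y$, and some positive integer multiple of $T_0$ is a period of both $X_y$ and $g_y$.
\end{lemma}

\begin{proof}
\emph{Step i).} The set $X_y\cap[-L,L]$ is finite and $\dot r\ne0$ on it. So $\{\tau\in[-L,L]:|r(\tau)-y|<\ve\}$ has measure $O(\ve)$. Lemma \ref{harnack}, applied to $\mathbf 1_{\{|r-y|<\ve\}}$, gives
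\[
\big|\{\tau\in[t,t+1]:|r(\tau)-y|<\ve\}\big|\le C_y\ve
\]
for all $t\in\R$ and all small $\ve$. Taking $t\in X_y$ and $\ve\to0$, we find that $|\dot r|\ge1/C_y$ on the whole of $X_y$. Between two points of $X_y$ there is a zero of $\dot r$, and $\dot r$ is uniformly continuous. Hence the distances between distinct points of $X_y$ are bounded away from zero.
\smallskip

\noindent\emph{Step ii).} It follows that
\[
\dot g_y=\sum_{\tau\in X_y}\operatorname{sgn}\dot r(\tau)\,\delta_\tau\in\cM(\Lambda).
\]
By Lemma \ref{coef} and \eqref{count}, this measure satisfies the hypotheses of Theorem \ref{meyer}. Thus each of the sets $\{\tau\in X_y:\pm\dot r(\tau)>0\}$ is, up to a finite set, a finite union of progressions. Two progressions with incommensurable steps contain arbitrarily close pairs of distinct points outside any bounded set. By Step i), all the steps therefore have a common multiple $T_y>0$.

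The measure $\dot g_y(\cdot+T_y)-\dot g_y$ then has finite support. Its Fourier transform is continuous and supported in $\Lambda$, hence zero. So $X_y$ has period $T_y$, and $g_y(\cdot+T_y)-g_y$ is constant. This constant is zero because $g_y$ is bounded.
\smallskip

\noindent\emph{Step iii).} For $y\ne y'$ we have $\dist(X_y,X_{y'})\ge|y-y'|/\bar v$. Hence $T_y\Z+T_{y'}\Z$ is not dense in $\R$, that is, $T_y/T_{y'}$ is rational. Any one of the $T_y$ can serve as $T_0$.
\end{proof}

The periods in Lemma \ref{level} may still be unbounded as $y$ varies. To exclude this we use \eqref{count} a second time.

\begin{lemma}\label{per}
The function $r$ is periodic.
\end{lemma}

\begin{proof}
\emph{Step i).} By Lemma \ref{level}, the closed sets
\[
E_n=\{\tau\in\R:\ r(\tau+jnT_0)=r(\tau)\text{ for all }j\in\Z\},\qquad n=1,2,\dots,
\]
cover the nonempty open set $r^{-1}(\cR)$. By Baire's theorem some $E_n$ contains an interval. Put $T=nT_0$ and note that $E_n+T=E_n$. After a shift of time, which does not affect the conclusions of Lemma \ref{level}, we may assume that for some $\eta\in(0,T)$
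\begin{equation}\label{gap}
r(\tau+jT)=r(\tau)\qquad\text{for }\ \tfrac12(T-\eta)\le|\tau|\le\tfrac12T,\quad j\in\Z.
\end{equation}

\noindent\emph{Step ii).} Let $y\in\cR$, and let $MT$ be a period of $g_y$, where $M$ is a positive integer. For $\theta\in\{0,1/M,\dots,(M-1)/M\}$ put
\[
g_{y,\theta}(\tau)=\frac1M\sum_{j=0}^{M-1}e^{-2\pi ij\theta}g_y(\tau+jT),\qquad\Sigma_\theta=\frac{2\pi}T(\Z+\theta).
\]
Then $g_y=\sum_\theta g_{y,\theta}$, and $g_{y,\theta}$ is the part of the Fourier series of $g_y$ with frequencies in $\Sigma_\theta$. In particular $g_{y,\theta}(\tau+T)=e^{2\pi i\theta}g_{y,\theta}(\tau)$.

Suppose that $\theta\ne0$ and that $g_{y,\theta}$ is not zero almost everywhere. By \eqref{gap}, $g_{y,\theta}$ vanishes for $\frac12(T-\eta)\le|\tau|\le\frac12T$. So the entire function
\[
g(\zeta)=\frac1T\int_{-T/2}^{T/2}g_{y,\theta}(\tau)e^{-i\zeta\tau}\,d\tau\not\equiv0
\]
is bounded by $e^{(T-\eta)|\operatorname{Im}\zeta|/2}$. Its values on $\Sigma_\theta$ are Fourier coefficients of $g_y$, so it vanishes on $\Sigma_\theta\setminus\Lambda$. Since $N_{\Sigma_\theta}(\varrho)=T\varrho/\pi+O(1+\log\varrho)$, inequality \eqref{jensen} yields
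\begin{equation}\label{share}
\liminf_{\varrho\to\infty}\frac{N_{\Sigma_\theta\cap\Lambda}(\varrho)}\varrho\ge\frac T\pi-\frac{T-\eta}\pi=\frac\eta\pi.
\end{equation}

\noindent\emph{Step iii).} The bound \eqref{share} does not depend on $y$ or $\theta$, and the sets $\Sigma_\theta$, $0\le\theta<1$, are disjoint. By \eqref{count}, only finitely many rational numbers $\theta$ occur as $y$ ranges over $\cR$. Let $M_*$ be a common denominator. Then $g_y(\cdot+M_*T)=g_y$ almost everywhere, for every $y\in\cR$.

If $r(\tau+M_*T)\ne r(\tau)$ for some $\tau$, choose $y\in\cR$ strictly between these two values. Then $g_y(\cdot+M_*T)\ne g_y$ on a neighborhood of $\tau$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
By Lemma \ref{per}, $r$ and $z$ have a period $T$. It remains to find the subgroup in $\Lambda$. Fix $y\in\cR$, and let $\tau_1,\dots,\tau_J$ be the points of $X_y$ in $[0,T)$. As $\ve\to0$, the periodic functions $(2\ve)^{-1}\mathbf 1_{\{|r-y|<\ve\}}$ converge as tempered distributions to $\sum_{\tau\in X_y}|\dot r(\tau)|^{-1}\delta_\tau$. This measure therefore lies in $\cM(\Lambda)$. Its Fourier coefficients are
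\[
m_n=\frac1T\sum_{j=1}^J\frac{e^{-2\pi in\tau_j/T}}{|\dot r(\tau_j)|},\qquad m_0>0.
\]
Thus $2\pi n/T\in\Lambda$ whenever $m_n\ne0$.

By Theorem \ref{sml}, the set $\{n\ge0:m_n=0\}$ consists of a finite set and finitely many progressions $\{n_i+d_il\}$. No $d_i$ divides the corresponding $n_i$. Otherwise the exponential sum $l\mapsto m_{d_il}$ would vanish for all large $l$. By the Vandermonde argument it would then vanish identically, contrary to $m_0>0$.

Let $d$ be a positive common multiple of the $d_i$ which exceeds all elements of the finite set. Then $m_{dl}\ne0$ for all $l\ge0$. Since $\Lambda$ is symmetric, $\Omega\Z\subset\Lambda$ for $\Omega=2\pi d/T$.
\end{proof}

\section{Transitions to stationary and periodic states}\label{s7}

The system \eqref{sys} is invariant under time reversal, so we treat only $t\to+\infty$. Let $\Phi_+$ and $R$ be as in Proposition \ref{rad}. Note that
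\begin{equation}\label{loc}
(W(t)\Phi_+,0,0)\to0\quad\text{in }\cE_F.
\end{equation}
For smooth data of compact support this is the strong Huygens principle. The general case follows by density and unitarity.

\begin{proof}[Proof of Theorem \ref{t3}]
\emph{Step i).} Let $t_j\to\infty$. By Lemma \ref{exist} and the Arzel\`a--Ascoli theorem, along a subsequence
\[
q(t_j+t)\to z(t),\qquad p(t_j+t)\to p_*(t)
\]
locally uniformly in $t$. The limits are bounded and Lipschitz, and $\dot z=\nabla K(p_*)$. Hence $\dot z$ is bounded and uniformly continuous.

By \eqref{A}, $A_q(t_j+\sigma,\om)\to A_z(\sigma,\om)$ locally uniformly. By \eqref{fin}, the same sequence tends to zero locally in $L^2$. So $z$ is radiationless, and by Theorem \ref{t4} it is constant or periodic. As $\nabla K$ is injective, the same holds for $Y_*=(F_z,z,p_*)$, where $F_z$ is defined in \eqref{Fz}.
\smallskip

\noindent\emph{Step ii).} For each $t$, formula \eqref{uz} shows that $u_q(t_j+t)\to u_z(t)$ uniformly for $|s|\le R$ and $\om\in\Sp$. The function $u_z(t)$ vanishes for $|s|\ge R$. Therefore \eqref{near} gives
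\[
Y(t_j+t)-(W(t_j+t)\Phi_+,0,0)\to Y_*(t)\quad\text{in }\cE,\qquad t\in\R.
\]
Together with \eqref{loc}, this shows that the uniformly bounded forces $f(F(t_j+t),q(t_j+t))$ converge to $f_z(t)$. Passing to the limit in the integrated equation for $p$, we get $\dot p_*=-\nabla V(z)+f_z$. Thus $Y_*$ solves \eqref{sys}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Under \eqref{N}, Theorem \ref{t4} shows that each curve $z$ in the preceding proof is constant. Then $F_z=(s_z,0)$, $p_*=0$ and $f_z=0$, so $\nabla V(z)=0$. Thus every sequence $t_j\to\infty$ has a subsequence along which
\[
Y(t_j)-(W(t_j)\Phi_+,0,0)\to S_z\quad\text{in }\cE,\qquad\text{for some }z\in Z.
\]
The map $q\mapsto s_q$ is continuous into $\dot H^1$. Hence $\dist(q(t),Z)\to0$, $p(t)\to0$, and \eqref{scat} holds. By \eqref{loc} we also have $Y(t)\to\cS$ in $\cE_F$ and $f(F(t),q(t))\to0$. So $\dot p(t)\to0$, which gives \eqref{relax}. This proves i) and ii).

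Finally, the limit set of the bounded curve $q(t)$ is a nonempty connected subset of $Z$. If $Z$ is totally disconnected, it is a single point. This proves iii).
\end{proof}

\section{Exceptional densities and periodic solutions}\label{s8}

We first identify the densities which violate \eqref{N}.

\begin{lemma}\label{shell}
Let \eqref{C} hold, let $\Omega>0$, and put $\ell=\pi/\Omega$. Then $\Omega\Z\subset\Lambda$ if and only if $\rho=\sigma_\ell*\rho_1$ for some $\rho_1\in C_0^\infty(\R^3)$.
\end{lemma}

\begin{proof}
For $\zeta\in\C^3$ we have $\hat\sigma_\ell(\zeta)=\sin(\ell\kappa)/(\ell\kappa)$, where $\kappa^2=\zeta\cdot\zeta$. This proves the ``if'' part.

Conversely, let $\Omega\Z\subset\Lambda$. The function $\hat\sigma_\ell$ vanishes, to first order, exactly on the connected complex quadrics $\zeta\cdot\zeta=(n\Omega)^2$, $n\ge1$. The function $\hat\rho$ vanishes on their real points, hence on the whole quadrics. So $g=\hat\rho/\hat\sigma_\ell$ is entire.

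If $\ell|\kappa|\le\pi/2$, then $|\hat\sigma_\ell(\zeta)|\ge c>0$. Otherwise choose $\varrho\in[1,3]$ with $\ell\varrho|\kappa|\in\pi(\Z+\frac12)$. Then $|\sin(\ell\lambda\kappa)|\ge c$ on the circle $|\lambda|=\varrho$, and we apply the maximum principle to $\lambda\mapsto g(\lambda\zeta)$. In both cases $|g(\zeta)|\le C(1+|\zeta|)e^{3R_\rho|\zeta|}$.

On $\R^3$ the function $g$ decreases rapidly, by the mean value theorem along rays and the rapid decrease of $\nabla\hat\rho$. The Paley--Wiener theorem now gives $g=\hat\rho_1$ with $\rho_1\in C_0^\infty(\R^3)$.
\end{proof}

Now let $\Omega\Z\subset\Lambda$, and let $T=2\pi/(n\Omega)$ for a positive integer $n$. Every $\hat b_\om$ vanishes on $(2\pi/T)\Z$, so $\sum_{j\in\Z}b_\om(s+jT)=0$ by Poisson's formula. Splitting the integral \eqref{A} into periods, we see that \emph{every continuous $T$-periodic curve $z$ is radiationless}. This is the scalar form of Schott's observation \cite{Sch}. By \eqref{Fz}, a $T$-periodic solution of
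\begin{equation}\label{red}
\dot z=\nabla K(p),\qquad\dot p=-\nabla V(z)+f_z
\end{equation}
yields a periodic solution $(F_z,z,p)\in C(\R,\cE)$ of \eqref{sys}.

The self-force $f_z$ turns out to be a gradient. Below, $\|\cdot\|_2$ is the norm of $L^2(0,T)$.

\begin{lemma}\label{grad}
There is a $C^1$ functional $\cI$ on $C(\R/T\Z,\R^3)$ with $\cI'(z)\xi=\int_0^Tf_z\cdot\xi\,dt$. For $z\in H^1(\R/T\Z,\R^3)$ it satisfies
\begin{equation}\label{Ib}
|\cI(z)|+|\cI'(z)z|\le C_0T\big(1+T\|\dot z\|_2^2\big),
\end{equation}
where $C_0$ depends only on $\rho$.
\end{lemma}

\begin{proof}
The function $B_\om(\tau)=\int a_\om(s+\tau)a_\om(s)\,ds$ is even in $\tau$, and $B_{-\om}=B_\om$. Hence
\[
G(\tau,x)=\frac1{8\pi^2}\int_{\Sp}B_\om'(\tau+\om\cdot x)\,d\om
\]
is odd in $\tau$ and even in $x$. It is bounded with all its derivatives, and it vanishes for $|\tau|\ge|x|+2R_\rho$. Since $B_\om''(\tau)=-\int b_\om(s+\tau)b_\om(s)\,ds$, formulas \eqref{force} and \eqref{uz} give
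\begin{equation}\label{fz}
f_z(t)=\int_{-\infty}^0\nabla_xG\big(\tau,z(t)-z(t+\tau)\big)\,d\tau.
\end{equation}
The same integral over the whole line vanishes, because $A_z\equiv0$. Therefore $f_z(t)=\frac12\int_\R\nabla_xG(-|\tau|,z(t)-z(t+\tau))\,d\tau$. Define
\[
\cI(z)=\frac14\int_0^Tdt\int_\R G\big(-|\tau|,z(t)-z(t+\tau)\big)\,d\tau.
\]
This functional is $C^1$, and
\[
\cI'(z)\xi=\frac14\int_0^Tdt\int_\R\nabla_xG\big(-|\tau|,z(t)-z(t+\tau)\big)\cdot\big(\xi(t)-\xi(t+\tau)\big)\,d\tau.
\]
The substitution $(t,\tau)\mapsto(t+\tau,-\tau)$ shows that the two terms contribute equally. This gives the formula for $\cI'$. Finally, let $\delta$ be the diameter of the curve. The left-hand side of \eqref{Ib} is at most $CT(1+\delta)^2$, and $\delta^2\le T\|\dot z\|_2^2$.
\end{proof}

We now follow Rabinowitz's treatment of superquadratic Hamiltonian systems, using his linking theorem \cite[Theorem 5.3]{Ra} in the following special case. Let $E=E_0\oplus E_1$ be a Hilbert space with $\dim E_0<\infty$ and $E_1\ne0$. Let $\cJ\in C^1(E,\R)$ satisfy the Palais--Smale condition. Suppose that $\cJ\le0$ on $E_0$, that $\cJ$ has a positive lower bound on some sphere in $E_1$ centered at the origin, and that $\cJ\to-\infty$ at infinity in each finite-dimensional subspace. Then $\cJ$ has a positive critical value.

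\begin{proof}[Proof of Theorem \ref{t2}]
i) Let $E=H^1(\R/T\Z,\R^3)$. Let $E_0$ consist of the constants, and $E_1$ of the curves with mean zero, normed by $\|\dot z\|_2$. Put $C_1=C_0-\min V$ and
\[
\cJ(z)=\int_0^T\Big(\frac12|\dot z|^2-V(z)-C_1\Big)\,dt+\cI(z).
\]
By Lemma \ref{grad}, critical points of $\cJ$ are classical solutions of $\ddot z=-\nabla V(z)+f_z$, that is, of \eqref{red}. We check the hypotheses of the linking theorem for small $T$, that is, for large $n$.

By \eqref{Ib}, $\cJ\le0$ on $E_0$. If $z\in E_1$ and $\|\dot z\|_2^2=1/T$, then $|z|\le1$. Hence $\cJ(z)\ge1/(2T)-CT$ with $C$ independent of $T$, and this is positive for small $T$. Condition \eqref{AR} implies $V(q)\ge c|q|^\beta-C$ with $c>0$. So $\cJ\to-\infty$ at infinity in each finite-dimensional subspace.

For the Palais--Smale condition, fix $\beta'\in(2,\beta)$. By \eqref{AR}, $q\cdot\nabla V(q)-\beta'V(q)\ge|q|^2-C$. With \eqref{Ib} this gives
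\[
\beta'\cJ(z)-\cJ'(z)z\ge\Big(\frac{\beta'}2-1-\beta'C_0T^2\Big)\|\dot z\|_2^2+\|z\|_2^2-C'T.
\]
For small $T$ the bracket is positive, so Palais--Smale sequences are bounded in $E$. The embedding $E\subset C(\R/T\Z,\R^3)$ is compact, so the gradient of $\cJ$ is the identity plus a compact map. Hence these sequences have convergent subsequences.

Thus for every large $n$ there is a critical point $z$ with $\cJ(z)>0$. It is nonconstant, since $\cJ\le0$ on $E_0$.
\smallskip

\noindent ii) Let $T=2\pi/\Omega$ and $z(t)=(2\Omega)^{-1}(\cos\Omega t,\sin\Omega t,0)$. Since $|\dot z|=1/2$, the equation $\dot z=\nabla K(p)$ defines a smooth $T$-periodic function $p$. The function $g=f_z-\dot p$ is $T$-periodic, and it is smooth by \eqref{fz}. Identity \eqref{work} for $F_z$ and the relation $\dot p\cdot\dot z=\frac d{dt}K(p)$ show that $\int_0^Tg\cdot\dot z\,dt=0$.

For $x$ near the circle $z(\R)$, let $t(x)\in\R/T\Z$ be the polar angle of $(x^1,x^2)$ divided by $\Omega$. The function
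\[
V(x)=\int_0^{t(x)}g(\tau)\cdot\dot z(\tau)\,d\tau+g(t(x))\cdot\big(x-z(t(x))\big)
\]
is well defined and smooth near the circle, and $\nabla V(z(t))=g(t)$. Using a cutoff, extend it from a smaller neighborhood of the circle to a smooth potential which equals $|x|^2$ for large $|x|$. Then \eqref{P} holds and $(z,p)$ solves \eqref{red}.
\end{proof}

\end{document}
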